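\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\pr}{\mathrm{p}}

\title{Reconstruction of hypermatrices: a short proof by farthest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must $k$ be for the subhypermatrices of order $k$, counted with
multiplicity, to determine a $d$-dimensional binary hypermatrix of order $n$?
Zhong and Zhang proved that $k\geq d^{3d/2}n^{d/(d+1)}$ suffices for $d\geq3$ and
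large $n$, even if only principal subhypermatrices are given. We give a short,
self-contained proof of their theorem. Their lattice construction is replaced by an
average over the points of the grid, each matched with a farthest position at which
two given hypermatrices differ. The proof works for all $n$ and lowers the constant
to $16d^{3/2}$.
\end{abstract}

\section{Introduction}

The subsequences of length $k$ of a binary sequence, counted with multiplicity, form
its \emph{$k$-deck}. Kalashnik \cite{Kal} asked in 1973 for the least $k=\kappa(n)$
such that the $k$-deck determines every sequence of length $n$. Krasikov and Roditty
\cite{KR} proved $\kappa(n)=O(\sqrt n)$, and Foster and Krasikov \cite{FK} improved
the constant. In the other direction, Dud\'{\i}k and Schulman \cite{DS} proved
$\kappa(n)\geq\exp(\Omega(\sqrt{\ln n}))$. See \cite{Ang} for a recent account.

The same question can be asked in any dimension $d$. Write $[n]=\{1,\ldots,n\}$. An
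\emph{$n^{\times d}$-hypermatrix} is an array $A=(A_\vx)_{\vx\in[n]^d}$ of zeros and
ones. Given $k$-subsets $K_1,\ldots,K_d$ of $[n]$, restrict $A$ to
$K_1\times\cdots\times K_d$ and renumber each $K_i$ as $[k]$ in increasing order. The
result is a \emph{subhypermatrix} of order $k$, called \emph{principal} if
$K_1=\cdots=K_d$. The multiset of all $\binom nk^d$ subhypermatrices is the
\emph{$k$-deck} of $A$, and that of the $\binom nk$ principal ones is the
\emph{principal $k$-deck}. Let $\kappa_d(n)$ be the least $k$ for which the $k$-deck
always determines $A$, and define $\kappa_d^\pr(n)$ likewise for the principal deck.

In 2009, K\'os, Ligeti and Sziklai \cite{KLS} proved
$\kappa_2(n),\kappa_2^\pr(n)=O(n^{2/3})$. In 2024, Zhong and Zhang \cite{ZZ} proved
$\kappa_d(n),\kappa_d^\pr(n)\leq d^{3d/2}n^{d/(d+1)}$ for fixed $d\geq3$ and
sufficiently large $n$. We know of no other proof of their theorem. The purpose of
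this paper is to give a simple one, in the following stronger form.

\begin{theorem}\label{thm:main}
For all $d\geq2$ and $n\geq1$, both $\kappa_d(n)$ and $\kappa_d^\pr(n)$ are at most
$16d^{3/2}n^{\frac d{d+1}}$.
\end{theorem}

As in \cite{KR,KLS,ZZ}, the problem reduces to finding a real polynomial of low total
degree with a \emph{peak value} on a prescribed set, in the sense of
Eq.~\eqref{eq:peak} below.

\begin{theorem}\label{thm:poly}
Let $d\geq2$ and $n\geq1$. For every nonempty $H\subset[n]^d$ there are a point
$\vh\in H$ and a polynomial $p$ in $d$ variables such that
$\deg p\leq15d^{3/2}n^{\frac d{d+1}}$ and
\begin{equation}\label{eq:peak}
p(\vh)>\sum_{\vx\in H\setminus\{\vh\}}|p(\vx)|.
\end{equation}
\end{theorem}

Since $d^{3d/2}\geq27d^{3/2}$ for $d\geq3$, these two statements contain Theorems 1.1
and 1.2 of \cite{ZZ}, constants included.

The polynomial in \cite{ZZ} is a product of $d$ factors, each varying in its own
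direction. The first direction is a facet normal of a polytope circumscribed about a
sphere; the normals come from a family of primitive vectors whose density is
established using gaps between primes. The other $d-1$ directions are small rotations
of the first, determined by a Mahler basis of the orthogonal lattice, and they need a
second kind of univariate polynomial. We show that one direction is enough, and we
find it by averaging. It is the direction joining a suitable point of $[n]^d$ to a
farthest point of $H$. The only estimate needed for it is a direct count of integer
vectors (Lemma~\ref{lem:count}). No result from the cited papers is used in our proofs.

Section~\ref{sec:method} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:poly},
treating both decks by the same double count. Section~\ref{sec:sketch} outlines the
polynomial, Section~\ref{sec:con} constructs it, and Section~\ref{sec:proof} checks
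its peak value and its degree.

\section{The polynomial method}\label{sec:method}

Following \cite{KR,KLS,ZZ}, let $S_k(A)$ and $S_k^\pr(A)$ be the entrywise sums of the
members of the $k$-deck and of the principal $k$-deck of $A$. These sums already
suffice for reconstruction.

\begin{theorem}\label{thm:sum}
If $d\geq2$ and $\lfloor16d^{3/2}n^{\frac d{d+1}}\rfloor\leq k\leq n$, then each of
$S_k(A)$ and $S_k^\pr(A)$ determines the $n^{\times d}$-hypermatrix $A$.
\end{theorem}

Together with the trivial bound $\kappa_d(n),\kappa_d^\pr(n)\leq n$, this gives
Theorem~\ref{thm:main}.

\subsection{The nonsymmetric and symmetric cases}

The next lemma is proved in \cite{KLS,ZZ} by means of two polynomial bases. We use
instead a double count in the manner of Kelly's lemma \cite{Kel}.

\begin{lemma}\label{lem:moment}
Let $k\leq n$, and let $p$ be a polynomial in $d$ variables with $\deg p\leq k-d$.
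Then each of $S_k(A)$ and $S_k^\pr(A)$ determines $\sum_{\vx\in[n]^d}p(\vx)A_\vx$.
\end{lemma}

\begin{proof}
By linearity we may assume $p(\vx)=x_1^{e_1}\cdots x_d^{e_d}$. A \emph{marked
position} $(\vx,\vy)$ is a position $\vx\in[n]^d$ together with integers
$y_{ij}\in[x_i]$ for $1\leq i\leq d$ and $1\leq j\leq e_i$. Thus $\vx$ can be marked
in exactly $p(\vx)$ ways. Put $Y_i=\{x_i,y_{i1},\ldots,y_{ie_i}\}$ and
$Y=\bigcup_iY_i$, so that $|Y|\leq d+\deg p\leq k$. The number of tuples
$(K_1,\ldots,K_d)$ of $k$-subsets of $[n]$ with $Y_i\subset K_i$ for all $i$ is
\[
w(\vx,\vy)=\prod_{i=1}^d\binom{n-|Y_i|}{k-|Y_i|}>0.
\]
For a fixed tuple, the increasing renumbering is a bijection from the marked positions
with $Y_i\subset K_i$ for all $i$ onto the marked positions $(\vu,\vz)$ with
$\vu\in[k]^d$. It preserves each $|Y_i|$, and hence $w$. Therefore
\[
\sum_{\vx\in[n]^d}p(\vx)A_\vx
=\sum_{(K_1,\ldots,K_d)}\ \sum_{\substack{(\vx,\vy)\\ Y_i\subset K_i\ \forall i}}
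\frac{A_\vx}{w(\vx,\vy)}
=\sum_{\substack{(\vu,\vz)\\ \vu\in[k]^d}}\frac{S_k(A)_\vu}{w(\vu,\vz)}.
\]
For the principal deck, use only tuples with $K_1=\cdots=K_d$. The count becomes
$w(\vx,\vy)=\binom{n-|Y|}{k-|Y|}>0$. All directions are now renumbered by the same
map, so $|Y|$ is preserved, and the identity holds with $S_k^\pr(A)$ in place of
$S_k(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}

Let $A\neq B$, and apply Theorem~\ref{thm:poly} to $H=\{\vx:A_\vx\neq B_\vx\}$. As
$A_\vx-B_\vx=\pm1$ on $H$, Eq.~\eqref{eq:peak} gives
$\sum_\vx p(\vx)(A_\vx-B_\vx)\neq0$. The integer $\deg p+d$ is at most
$16d^{3/2}n^{d/(d+1)}$, hence at most $k$. Lemma~\ref{lem:moment} now shows that
$S_k(A)\neq S_k(B)$ and $S_k^\pr(A)\neq S_k^\pr(B)$. \qed

\section{Construction sketch of the polynomial}\label{sec:sketch}

From now on, fix $d\geq2$ and a nonempty set $H\subset[n]^d$, and let $\|\cdot\|$ be
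the Euclidean norm. As in \cite{KLS,ZZ}, we compose a decaying univariate polynomial
$f$ with an affine function $g$, called a \emph{direction function}.

\subsection{The univariate polynomial}

Our $f$ is the classical Fej\'er kernel after a change of variable. Polynomials of this
kind were used for the same purpose by Borwein, Erd\'elyi and K\'os \cite{BEK} and in
\cite[Lemma 3.4]{KLS}.

\begin{lemma}\label{lem:f}
For all reals $b,\lambda>0$ there is a polynomial $f$ with $\deg f<\sqrt b/\lambda$,
$f(0)=1$ and
\[
0\leq f(t)\leq\min(1,\lambda^2/t)\qquad(0<t\leq b).
\]
\end{lemma}

\begin{proof}
Let $m=\lceil\sqrt b/\lambda\rceil$, and let $T_m$ be the Chebyshev polynomial, given
by $T_m(\cos\theta)=\cos m\theta$. Since $T_m(1)=1$,
\[
f(t)=\frac{b}{2m^2t}\bigl(1-T_m(1-2t/b)\bigr)
\]
is a polynomial of degree $m-1$. It satisfies
$f(b\sin^2\theta)=\bigl(\frac{\sin m\theta}{m\sin\theta}\bigr)^2$. Letting
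$\theta\to0$ gives $f(0)=1$, and $|\sin m\theta|\leq\min(m|\sin\theta|,1)$ gives
$0\leq f(t)\leq\min(1,b/(m^2t))$ on $(0,b]$. Finally, $b/m^2\leq\lambda^2$.
\end{proof}

\subsection{Idea of the construction}

This paragraph is only motivation. If $\vh$ is a point of $H$ farthest from $\vc$, then
$H$ lies in the ball with center $\vc$ whose boundary passes through $\vh$. Put
$g(\vx)=2(\vc-\vh)\cdot(\vx-\vh)$. When the radius is of order $n$, the cap $g\leq t$
of this ball has depth about $t/n$ and width about $\sqrt t$, so its volume is about
$t^{(d+1)/2}/n$. We show that, on average over $\vc$, the number of points of
$H\setminus\{\vh\}$ in the cap is at most of this order. So typically $\vh$ is alone in
the cap until $t$ reaches about $n^{2/(d+1)}$, and a power of $f$ suppresses the points
beyond. Enclosing $H$ approximately by a sphere is already a step in \cite{ZZ}; here
the sphere touches $H$ exactly and its center varies.

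\section{Construction of the polynomial}\label{sec:con}

For each $\vc\in[n]^d$, choose a point $\vh_\vc\in H$ farthest from $\vc$, breaking
ties arbitrarily. Let $f$ be given by Lemma~\ref{lem:f} with
\[
b=2dn^2\qquad\text{and}\qquad\lambda=\tfrac17\,n^{\frac1{d+1}},
\]
and define
\[
\va_\vc=\vc-\vh_\vc,\qquad
g_\vc(\vx)=2\va_\vc\cdot(\vx-\vh_\vc),\qquad
p_\vc(\vx)=f\bigl(g_\vc(\vx)\bigr)^{d+1}.
\]
One of the $n^d$ polynomials $p_\vc$ will satisfy Theorem~\ref{thm:poly}.

The point $\vh_\vc$ depends on $\vc$ in a way that we do not control. What makes
averaging possible is that the vectors $\va_\vc$ are nevertheless distinct. This is
the familiar monotonicity of farthest points. A similar injection, which subtracts an
optimizer from a weight vector, underlies Ta-Shma's proof of the Isolation Lemma
\cite{TS}.

\begin{lemma}\label{lem:far}
The map $\vc\mapsto\va_\vc$ is injective, and for all $\vc\in[n]^d$ and $\vx\in H$,
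\begin{equation}\label{eq:ball}
\|\vx-\vh_\vc\|^2\leq g_\vc(\vx)\leq b.
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $\vh_\vc$,
\[
\|\va_\vc\|^2\geq\|\vx-\vc\|^2=\|\vx-\vh_\vc\|^2-g_\vc(\vx)+\|\va_\vc\|^2,
\]
which is the first inequality. The second holds because all coordinates of $\va_\vc$
and $\vx-\vh_\vc$ lie in $(-n,n)$. If $\va_\vc=\va_{\vc'}$, then Eq.~\eqref{eq:ball}
gives
\[
2\|\vh_\vc-\vh_{\vc'}\|^2\leq g_\vc(\vh_{\vc'})+g_{\vc'}(\vh_\vc)=0.
\]
Hence $\vh_\vc=\vh_{\vc'}$, and so $\vc=\vc'$.
\end{proof}

Let $\cP$ be the set of pairs $(\vc,\vx)$ with $\vc\in[n]^d$ and
$\vx\in H\setminus\{\vh_\vc\}$.

\begin{lemma}\label{lem:count}
For every $t>0$, at most $2d(6n)^{d-1}t^{\frac{d+1}2}$ pairs $(\vc,\vx)\in\cP$ satisfy
$g_\vc(\vx)\leq t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:far}, such a pair is determined by the integer vectors
$\va=\va_\vc$ and $\vv=\vx-\vh_\vc$, and these satisfy
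\[
\va\in(-n,n)^d,\qquad 0<\|\vv\|^2\leq2\va\cdot\vv\leq t.
\]
We count all such $(\va,\vv)$ according to $r=\max_i|v_i|$, where $1\leq r\leq\sqrt t$.
Given $r$, there are at most $2d(2r+1)^{d-1}\leq2d(3r)^{d-1}$ choices of $\vv$. Given
$\vv$, fix $i$ with $|v_i|=r$. The coordinates of $\va$ other than $a_i$ can be chosen
in at most $(2n)^{d-1}$ ways. Then $0<2\va\cdot\vv\leq t$ confines $a_i$ to a half-open
interval of length $t/(2r)$. This leaves at most $\lceil t/(2r)\rceil\leq t/r$ choices,
as $t\geq r$. Since $d\geq2$, the total is at most
\[
\sum_{1\leq r\leq\sqrt t}2d(3r)^{d-1}(2n)^{d-1}\frac tr
=2d(6n)^{d-1}\,t\sum_{1\leq r\leq\sqrt t}r^{d-2}
\leq2d(6n)^{d-1}t^{\frac{d+1}2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:proof}

We show that some $p_\vc$ has a peak value at $\vh_\vc$, and that every $p_\vc$ has low
degree.

\subsection{Peak value}

List the numbers $g_\vc(\vx)$ for $(\vc,\vx)\in\cP$, with multiplicity, as
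$t_1\leq t_2\leq\cdots\leq t_{|\cP|}$. They lie in $(0,b]$ by Eq.~\eqref{eq:ball}.
Lemma~\ref{lem:count} gives $j\leq2d(6n)^{d-1}t_j^{(d+1)/2}$, that is,
\[
\left(\frac{\lambda^2}{t_j}\right)^{d+1}\leq\frac{M^2}{j^2},
\qquad\text{where}\quad
M=2d(6n)^{d-1}\lambda^{d+1}=\frac{2d\cdot6^{d-1}}{7^{d+1}}\,n^d.
\]
By the binomial theorem $7^{d+1}>(d+1)6^d>4d\cdot6^{d-1}$, so $2M<n^d$. Hence, by
Lemma~\ref{lem:f},
\[
\sum_{(\vc,\vx)\in\cP}|p_\vc(\vx)|
=\sum_{j=1}^{|\cP|}f(t_j)^{d+1}
\leq\sum_{j\geq1}\min\Bigl(1,\frac{M^2}{j^2}\Bigr)
\leq\int_0^\infty\min\Bigl(1,\frac{M^2}{s^2}\Bigr)\,\mathrm{d}s
=2M<n^d.
\]
There are $n^d$ centers $\vc$, so at least one of them satisfies
\[
\sum_{\vx\in H\setminus\{\vh_\vc\}}|p_\vc(\vx)|<1=f(0)^{d+1}=p_\vc(\vh_\vc).
\]
This is Eq.~\eqref{eq:peak} with $p=p_\vc$ and $\vh=\vh_\vc$.

\subsection{Low degree}

Since $g_\vc$ is affine and $d+1\leq\frac32d$, Lemma~\ref{lem:f} gives
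\[
\deg p_\vc<(d+1)\frac{\sqrt b}{\lambda}
=7(d+1)\sqrt{2d}\;n^{\frac d{d+1}}
\leq15d^{3/2}n^{\frac d{d+1}}.
\]
This proves Theorem~\ref{thm:poly}, and with it Theorems~\ref{thm:sum} and
\ref{thm:main}. \qed

\section{Conclusion}

A single direction function, found by averaging over farthest points, gives
$\kappa_d(n),\kappa_d^\pr(n)\leq16d^{3/2}n^{d/(d+1)}$ for all $d\geq2$ and all $n$. The
constant was chosen for ease of checking. In particular, for $d=2$ it does not recover
the constant $6.308$, which is obtained in \cite{ZZ} by a separate planar argument.

A count in \cite[Section 2]{ZZ} shows that the exponent $d/(d+1)$ cannot be lowered for
reconstruction from $S_k$ or $S_k^\pr$. It therefore cannot be lowered in
Theorem~\ref{thm:poly} either. A positive answer to the following question, which as far
as we know is open, would have to use more of the deck than its sum.

\begin{problem}[Zhong and Zhang \cite{ZZ}]
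Is there one exponent $\alpha<1$ such that $\kappa_d(n)$ and $\kappa_d^\pr(n)$ are
$O_d(n^\alpha)$ in every dimension $d$?
\end{problem}

\end{document}
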